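\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hskn}{S^{[n]}}
\newcommand{\sigman}{\Sigma^{[n]}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\bir}{Bir}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\movb}{Mov}

\begin{document}

\title[Birational automorphisms of Hilbert schemes of K3's]{A short proof of the classification of birational automorphisms of Hilbert schemes of points on K3 surfaces}
\author{Claude}
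\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beri and Cattaneo which determines the birational automorphisms of the Hilbert schemes of points on a K3 surface of Picard rank one. All the involutions come from one construction, only one Pell equation is needed, and stability conditions are not used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The Hilbert scheme $\hskn$ of $n\geq 2$ points on a complex projective K3 surface $S$ is an irreducible holomorphic symplectic (ihs) manifold. Through the Torelli theorem, its birational automorphisms can be read off from the lattice $H^2(\hskn,\IZ)$, endowed with the Beauville--Bogomolov--Fujiki form, and from the movable cone.

Suppose that $S$ has Picard rank one. The group $\aut(\hskn)$ was computed by Boissi\`ere, An.~Cattaneo, Nieper-Wi{\ss}kirchen and Sarti \cite{bcnws} for $n=2$, and by Al.~Cattaneo \cite{catt} in general. The group $\bir(\hskn)$ was computed by Debarre and Macr\`i \cite{dm} for $n=2$, and by Beri and Al.~Cattaneo \cite{bc} in general. We reprove this last result. For an involution $\sigma$, write $H^2(\hskn,\IZ)^{\sigma^*}$ for the invariant lattice and $H^2(\hskn,\IZ)_{\sigma^*}$ for its orthogonal complement.

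\begin{theorem}[{\cite[Theorem 1.1]{bc}}]\label{thm: main}
Let $\Pic(S)=\IZ H$ with $H$ ample and $H^2=2t$. Let $n\geq 2$ and put $m=n-1$. When $tm$ is not a square, consider the solutions in positive integers of
\begin{equation}\label{eq: pell}
x^2-tmy^2=1 .
\end{equation}
Let $(b,a)$ be the smallest one, and $(z,w)$ the smallest one with $z\equiv\pm1\pmod m$.

Suppose $t\geq 2$. Then $\bir(\hskn)$ is non-trivial exactly when $tm$ is not a square, $w$ is even, and $z\equiv j \pmod{2m}$, $z\equiv k\pmod{2t}$ for one of the three pairs $(j,k)$ below. In that case $\bir(\hskn)=\langle\sigma\rangle\cong\IZ/2\IZ$, where:
\begin{itemize}
\item for $(j,k)=(1,-1)$, $\sigma$ is non-symplectic and $H^2(\hskn,\IZ)^{\sigma^*}\cong\langle 2\rangle$;
\item for $(j,k)=(-1,-1)$, $\sigma$ is non-symplectic and $H^2(\hskn,\IZ)^{\sigma^*}\cong\langle 2m\rangle$;
\item for $(j,k)=(1,1)$, $\sigma$ is symplectic and $H^2(\hskn,\IZ)_{\sigma^*}\cong\langle -2m\rangle$.
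\end{itemize}

Suppose $t=1$. Then $\aut(\hskn)\cong\IZ/2\IZ$. If $m$ is a square or $b\equiv\pm1\pmod m$, every birational automorphism is biregular. In the remaining case $n\geq 9$ and $\bir(\hskn)\cong\IZ/2\IZ\times\IZ/2\IZ$.
\end{theorem}

The proof in \cite{bc} starts from the formulas for the extremal rays of the movable cone which Bayer and Macr\`i obtained from Bridgeland stability \cite[Proposition 13.1]{bm}. It also uses Oguiso's finiteness theorem \cite{oguiso} and several results of \cite{catt}. It then compares \eqref{eq: pell} with three auxiliary Pell equations, constructs a reflection separately for each pair $(j,k)$, and computes its discriminant action and spinor norm. Later papers construct some of these involutions geometrically or treat other moduli spaces \cite{bman,dmp,fmp,yoshioka}; we know of no other proof of the full statement.

In Section \ref{sec: classification} we keep the Torelli framework and the gluing congruences of \cite{catt,bc}, but we apply the congruences to all Hodge monodromy operators, birational or not. One of the two kinds of walls of the movable cone is given by the solutions of \eqref{eq: pell} with $x\equiv\pm1\pmod m$. The congruences show that \emph{every} monodromy reflection carries the Hilbert--Chow wall to a wall of this kind. This gives both implications of the theorem from the minimality of $(z,w)$, with no auxiliary equation. The three lattices in the statement come from computing the order of a single torsion element.

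The description of the walls is due to Markman \cite{mar13}; see also \cite[Theorem 12.3]{bm}. A reader who takes the movable cone as known, as is done in \cite{bc}, can stop at the end of Section \ref{sec: classification}. To show that no difficulty has been moved into this description, we prove it in Section \ref{sec: walls}. We follow Markman's strategy of testing one example in each monodromy orbit, but replace his moduli spaces of sheaves by two lemmas on curves in K3 surfaces, proved in Appendix \ref{sec: curves}. The only deep results on ihs manifolds that remain are the general facts (M1)--(M3) below.

\section{Birational automorphisms of $\hskn$}\label{sec: classification}

For any K3 surface $\Sigma$ one has $H^2(\sigman,\IZ)=H^2(\Sigma,\IZ)\oplus\IZ\delta$, where $\delta^2=-2m$ and $2\delta$ is the class of the Hilbert--Chow divisor \cite{beauville}. The discriminant group is generated by $\delta/2m$. For $M\in\Pic(\Sigma)$, the tautological bundle with fibres $H^0(M|_Z)$, $Z\in\sigman$, has determinant $M-\delta$. We write $R_e(v)=v-2\frac{(v,e)}{e^2}e$ for the reflection in a class $e$. A prime divisor of negative square is called \emph{exceptional}.

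Put $X=\hskn$ and $N=\ns(X)=\IZ h\oplus\IZ\delta$, where $h$ is induced by $H$. Let $T=N^\perp$, and let $\cP$ be the component of $\{v\in N_\IR : v^2>0\}$ containing $h$. Let $\movb(X)$ be the interior of the movable cone and $G$ the group of monodromy operators of $H^2(X,\IZ)$ which preserve the Hodge structure. We use the following results.

\begin{enumerate}
\item[(M1)] The monodromy operators of $H^2(X,\IZ)$ are the isometries which preserve the orientation of positive three-spaces and act as $\pm\id$ on the discriminant group \cite[Lemma 9.2]{mar11}.
\item[(M2)] The cone $\movb(X)$ is the set of classes in $\cP$ which pair positively with every exceptional divisor. The map $\sigma\mapsto\sigma^*$ is a bijection from $\bir(X)$ onto the stabilizer of $\movb(X)$ in $G$, and $\sigma$ is biregular if and only if $\sigma^*$ preserves the ample cone. See \cite[Theorems 1.3 and 1.6, Lemma 6.22]{mar11} and, for injectivity, \cite[Proposition 10]{beauville_rmks}.
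\item[(M3)] Let $E$ be an exceptional divisor on a projective ihs manifold. Then $R_E$ is a monodromy operator. If a parallel transport operator sends $E$ to a class $E'$ of type $(1,1)$, then $E'$ or $-E'$ is effective. See \cite[Theorem 1.1 and \S5]{mar13}, and also \cite[\S1]{mo}.
\end{enumerate}

\subsection{The action on cohomology}

From now on a \emph{solution} is an integer solution $(x,y)$ of \eqref{eq: pell} with $x>0$. It defines two orthogonal classes
\[
h_{x,y}=xh-ty\delta,\qquad \delta_{x,y}=myh-x\delta
\]
of squares $2t$ and $-2m$. The isometry $\phi_{x,y}$ of $N$ given by $h\mapsto h_{x,y}$, $\delta\mapsto\delta_{x,y}$ preserves $\cP$ and has determinant $-1$. It is therefore a reflection, and it fixes one ray of $\cP$, its \emph{axis}. For $j,k\in\{\pm1\}$, we say that $(x,y)$ has \emph{type} $(j,k)$ if
\[
y\equiv0\pmod 2,\qquad x\equiv j\pmod{2m},\qquad x\equiv k\pmod{2t}.
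\]
A solution has at most one type, except that $j$ is arbitrary if $m=1$ and $k$ is arbitrary if $t=1$.

Since $T$ has odd rank, its only Hodge isometries are $\pm\id$ \cite[Corollary 3.3.5]{huybrechts}. So every element of $G$ has the form $\phi\oplus k$ on $N\oplus T$ with $k=\pm1$, and it fixes the symplectic form exactly when $k=1$.

\begin{lemma}\label{lemma: gluing}
The map $\id\oplus(-1)$ lies in $G$ if and only if $t=1$. The elements of $G$ which act on $N$ as a reflection are the maps $\phi_{x,y}\oplus k$, where $(x,y)$ has type $(j,k)$ for some $j$. If $e\in N$ and $e^2=-2$, then $R_e$ is one of them, with $(x,y)$ of type $(-1,1)$.
\end{lemma}

\begin{proof}
As $H^2(S,\IZ)$ is unimodular, $H^2(X,\IZ)$ is generated by $N\oplus T$ and a class $v=(h+\tau)/2t$ with $\tau\in T$. For $\phi\in O(N)$ we have $(\phi\oplus k)(v)=kv+(\phi(h)-kh)/2t$. Moreover $\pm\id$ preserves the orientation of a positive plane in $T_\IR$. By (M1), $\phi\oplus k$ lies in $G$ if and only if $\phi(\cP)=\cP$ and, for some $j=\pm1$,
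\begin{equation}\label{eq: gluing}
\phi(h)\equiv kh\pmod{2tN},\qquad \phi(\delta)\equiv-j\delta\pmod{2mN}.
\end{equation}
This gives the first claim. It also forces $\phi(h)=h_{x,y}$ for some solution $(x,y)$, and hence $\phi=\phi_{x,y}$ if $\det\phi=-1$. For $\phi_{x,y}$, condition \eqref{eq: gluing} says that $(x,y)$ has type $(j,k)$. Finally, if $e^2=-2$, then $R_e$ preserves $\cP$ and satisfies \eqref{eq: gluing} with $(j,k)=(-1,1)$, because $2t\mid(h,e)$ and $2m\mid(\delta,e)$.
\end{proof}

The next lemma is a rank two form of known constraints on reflections; compare \cite[\S3]{ghs_kodaira} and \cite[Proposition 9.12]{mar11}.

\begin{lemma}\label{lemma: square}
Let $(x,y)$ have type $(j,k)$. Then $\phi_{x,y}\oplus k=kR_e$ for a primitive $e\in N$, and
\[
e^2=-2k\ \text{ if } j=-k,\qquad e^2=-2km\ \text{ if } j=k.
\]
If $j=k=1$, then $e=\pm\delta_{x',y'}$ for some solution $(x',y')$.
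\end{lemma}

\begin{proof}
The map $k(\phi_{x,y}\oplus k)$ is a reflection on $N$ and the identity on $T$, so it equals $R_e$ for a primitive $e=ph-q\delta$. Write $e^2=2d$. The sign of $d$ is $-k$, since $\phi_{x,y}$ fixes a positive vector. We have
\[
R_e\Big(\frac h{2t}\Big)=\frac h{2t}-\frac pd\,e,\qquad R_e\Big(\frac\delta{2m}\Big)=\frac\delta{2m}-\frac qd\,e,
\]
so \eqref{eq: gluing} reads $d\mid p$ and $\frac qd\,e\equiv(1+jk)\frac{\delta}{2m}\pmod N$. By the first condition $d$ is prime to $q$, so $\frac qd\,e$ has order $|d|$ in $N_\IQ/N$. By the second, this order is $1$ if $j=-k$ and $m$ if $j=k$. If $j=k=1$, then $m\mid p$, and $e^2=-2m$ means $q^2-tm(p/m)^2=1$.
\end{proof}

\subsection{The classification}

A \emph{root of the first kind} is a class $e\in N$ with $e^2=-2$. A \emph{root of the second kind} is a class $e=\pm\delta_{x,y}$ with $x\equiv\pm1\pmod m$. In both cases the ray $e^\perp\cap\cP$ is called a \emph{wall}. We prove the following in Section \ref{sec: walls}.

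\begin{prop}[Markman]\label{prop: walls}
The cone $\movb(X)$ contains no wall, and each of its boundary rays which lies in $\cP$ is a wall.
\end{prop}

We order the rays of $\cP$ by their \emph{slope}, the slope of $h-s\delta$ being $s$. The ray of $h$ is the wall $\delta^\perp$, and classes of small positive slope are ample. Hence $h$ spans a boundary ray of $\movb(X)$. The wall $\delta_{x,y}^\perp$ is spanned by $h_{x,y}$, whose slope $ty/x$ increases with $x$ for $y>0$. So, if $tm$ is not a square, $h_{z,w}$ spans the first wall of the second kind after $h$.

\begin{prop}\label{prop: criterion}
Let $g\in G$ act non-trivially on $N$. Then $g$ preserves $\movb(X)$ if and only if $tm$ is not a square, $g|_N=\phi_{z,w}$, and $(z,w)$ does not have type $(-1,1)$.
\end{prop}

\begin{proof}
Suppose that $g$ preserves $\movb(X)$. The only non-trivial isometry of $N$ fixing $h$ is $R_\delta$, which changes the sign of slopes. Hence $g$ exchanges the two boundary rays of $\movb(X)$ and $g|_N$ is a reflection. By Lemma \ref{lemma: gluing}, $g|_N=\phi_{x,y}$ and the boundary ray through $g(h)=h_{x,y}$ is a wall of the second kind. Here $y>0$, so $tm$ is not a square. As $\movb(X)$ contains no wall, $(x,y)=(z,w)$. The axis of $\phi_{z,w}$ lies in $\movb(X)$, so it is not a wall, and Lemma \ref{lemma: square} excludes the type $(-1,1)$.

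Conversely, suppose that the three conditions hold. Then $g$ preserves the open cone $\cC$ between the walls through $h$ and $h_{z,w}$. By Proposition \ref{prop: walls}, $\cC=\movb(X)$ as soon as $\cC$ contains no wall. It contains none of the second kind. Suppose that it contains $e^\perp\cap\cP$ with $e^2=-2$. This wall is not the axis of $\phi_{z,w}$, by the last claim of Lemma \ref{lemma: gluing}. After replacing $e$ by $g(e)$ if necessary, it lies strictly between $h$ and that axis. The reflection whose axis has slope $s$ sends $h$ to a class of slope $2ts/(t+ms^2)$, which increases with $s$ on $\cP$. Therefore $R_e(h)\in\cC$. But $R_e(h)$ spans a wall of the second kind by Lemma \ref{lemma: gluing}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
When $tm$ is not a square, we first note that
\begin{equation}\label{eq: symplectic}
(z,w)\text{ has type }(1,1)\iff b\not\equiv\pm1\pmod m.
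\end{equation}
Indeed, if $b\not\equiv\pm1$, then $(z,w)$ is the second positive solution $(2tma^2+1,2ab)$, which has type $(1,1)$. If $(z,w)$ has type $(1,1)$, then by Lemma \ref{lemma: square} the axis of $\phi_{z,w}$ is spanned by some $h_{x',y'}$. It lies strictly between $h$ and $h_{z,w}$, so $b\leq x'<z$ and $b\not\equiv\pm1$. Since $b^2\equiv1\pmod m$, the conditions in \eqref{eq: symplectic} imply $m\geq8$.

Let $t\geq2$. By Lemma \ref{lemma: gluing}, $G$ acts faithfully on $N$. By (M2), Proposition \ref{prop: criterion} and Lemma \ref{lemma: gluing}, there is at most one $\sigma\neq\id$ in $\bir(X)$. It exists if and only if $tm$ is not a square and $(z,w)$ has some type $(j,k)$, but not the type $(-1,1)$. For $m\geq2$ the type is unique, so this is the condition of the theorem. For $m=1$ both conditions ask for a type with $k=-1$, since the type $(1,1)$ requires $m\geq 8$. By Lemma \ref{lemma: square}, $\sigma^*=kR_e$. Thus $\IZ e$ is the invariant lattice if $k=-1$ and its orthogonal complement if $k=1$, and $e^2$ has the stated value.

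Let $t=1$. The kernel of $G\to O(N)$ is generated by $\id\oplus(-1)$, which comes from a biregular involution by (M2). Since $k$ is now arbitrary, there are further birational automorphisms if and only if $m$ is not a square and $(z,w)$ has type $(1,1)$. By \eqref{eq: symplectic} this means $b\not\equiv\pm1\pmod m$. In that case $n\geq9$ and
\[
\bir(X)\cong\{\id,\phi_{z,w}\}\times\{\pm1\}\cong\IZ/2\IZ\times\IZ/2\IZ.
\]
It remains to see that $\phi_{z,w}$ does not preserve the ample cone. If it did, its axis would be ample, as it contains $A+\phi_{z,w}(A)$ for every ample $A$. The axis is spanned by $h+h_{z,w}=2b(bh-a\delta)$. Take a smooth curve $\Gamma\in|H|$, which has genus two, and a map $f\colon\Gamma\to\IP^1$ of degree $n$. The fibres of $f$ form a curve in $X$ on which $h$ has degree $H\cdot\Gamma=2$ and $\delta$ has degree $-\deg f_*\mathcal O_\Gamma=n+1$. Since $b^2=ma^2+1\leq na^2$, we get $2b-(n+1)a<0$. So $bh-a\delta$ is not ample.
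\end{proof}

\begin{rem}
To recognize Proposition \ref{prop: walls} in \cite[Theorem 12.3]{bm}, view $N$ as the complement of $v=(1,0,-m)$ in the algebraic Mukai lattice, where $\delta\equiv\pm v\pmod m$. Up to sign, the roots of the second kind are the classes $mu-v$ with $u^2=0$ and $(u,v)=2$.
\end{rem}

\section{Walls of the movable cone}\label{sec: walls}

As in \cite{mar13}, a class is \emph{$\IQ$-effective} if one of its non-zero multiples, positive or negative, is effective. We test this property by moving a class to the Hilbert scheme of another projective K3 surface $\Sigma$.

Let $e=\ell\lambda-c\delta\in H^2(\sigman,\IZ)$ be primitive, with $\lambda\in H^2(\Sigma,\IZ)$ primitive. Its divisibility, the positive generator of $(e,H^2(\sigman,\IZ))$, is $\divi(e)=\gcd(\ell,2mc)$. The class of $e/\divi(e)$ in the discriminant group is $-c\delta/\divi(e)$. Eichler's criterion \cite[Proposition 3.3]{ghs_ab} applies to even lattices containing two orthogonal hyperbolic planes. It says that this class and $e^2$ determine $e$ up to an orientation-preserving isometry which is trivial on the discriminant group.

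Call two primitive classes, one on $X$ and one on $\sigman$, \emph{equivalent} if they have the same square, the same divisibility, and coefficients $c$ which agree up to sign modulo the divisibility. A deformation of $S$ to $\Sigma$ gives a parallel transport operator which respects $\delta$. By Eichler's criterion and (M1), equivalent classes are therefore related, up to sign, by a parallel transport operator.

\begin{lemma}\label{lemma: roots}
Every root is $\IQ$-effective.
\end{lemma}

\begin{proof}
By (M3) it is enough to find an equivalent class which is proportional to an exceptional divisor. We use $\delta$, and classes built from a line bundle $M$ which is $\gamma$ times a primitive one.
\begin{itemize}
\item Let $e=\delta_{x,y}$ with $x\equiv\pm1\pmod m$, and put $\gamma=\gcd(y,2)$, so that $\divi(e)=\gamma m$. If $\gamma=2$ and $x\equiv\pm1\pmod{2m}$, then $e$ is equivalent to $\delta$. Otherwise $x\equiv\pm(m-1)\pmod{\gamma m}$, and we take $mM-(m-1)\delta$ with $M^2=2m-4$. If $\gamma=2$ here, then $m\neq2$, and $(m-1)^2\equiv x^2\equiv1\pmod{4m}$ gives $m\equiv2\pmod4$.
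\item Let $e=ph-q\delta$ with $mq^2-tp^2=1$. We may assume $m\geq2$, since for $m=1$ this root is also of the second kind. Put $\gamma=\divi(e)=\gcd(p,2)$ and take $M-\delta$ with $M^2=2m-2$. If $\gamma=2$, then $q$ is odd and $m\equiv1\pmod4$.
\end{itemize}
In the two cases $M^2=2r-4$, with $r=n-1$ and $r=n$ respectively, and this number is a positive multiple of $8$ if $\gamma=2$. So a suitable pair $(\Sigma,M)$ exists. Take a smooth rational curve if $r=1$, a smooth elliptic curve if $r=2$, and otherwise $\gamma$ times the ample generator on a K3 surface of Picard rank one and degree $(2r-4)/\gamma^2$. Then $h^0(M)=r$ and the general member of $|M|$ is smooth and irreducible \cite[Chapter 2]{huybrechts}. Lemma \ref{lemma: determinant} provides the exceptional divisor.
\end{proof}

\begin{lemma}\label{lemma: nonroots}
If $x\not\equiv\pm1\pmod m$, no exceptional divisor is proportional to $\delta_{x,y}$.
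\end{lemma}

\begin{proof}
Note that $m\geq8$. Put $\gamma=\gcd(y,2)$ and consider the even lattice $\IZ C\oplus\IZ B$ with
\[
C^2=2m,\qquad C\cdot B=2x/\gamma,\qquad B^2=2t(y/\gamma)^2.
\]
Its determinant is $-4/\gamma^2$, so it has signature $(1,1)$. It is thus the Picard lattice of a projective K3 surface $\Sigma$, and we may take $C$ nef \cite[Corollaries 14.3.1 and 8.2.9]{huybrechts}. The primitive class $D=\gamma mB-xC$ generates $C^\perp$ and has square $-2m$.

By Saint-Donat \cite{saint-donat}, a primitive nef class $C$ with $C^2\geq4$ is very ample unless it is orthogonal to a class of square $-2$, or $F\cdot C\in\{1,2\}$ for some $F\in\Pic(\Sigma)$ with $F^2=0$. The first case does not occur, as $D^2<-2$. In the second we may assume $F\cdot C=2$, after doubling $F$ if necessary. Then $mF-C$ is orthogonal to $C$ and has square $-2m$, so it equals $\pm D$. The coefficients of $C$ give $x\equiv\pm1\pmod m$, which is excluded. Hence $C$ is very ample.

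By Lemma \ref{lemma: jacobian}, applied to its multiples, the class $D+x(C-\delta)=\gamma mB-x\delta$ is not $\IQ$-effective. It has square $-2m$ and divisibility $\gamma m$, so it is equivalent to $\delta_{x,y}$. We conclude by (M3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: walls}]
A prime divisor is either exceptional or in the closure of $\cP$, so by (M2) it pairs positively with every class of $\movb(X)$. By Lemma \ref{lemma: roots}, $\movb(X)$ contains no wall. Again by (M2), a boundary ray lying in $\cP$ is orthogonal to an exceptional divisor $E$. We have $R_E\in G$ by (M3). Lemmas \ref{lemma: gluing} and \ref{lemma: square}, with $k=1$, show that $E$ is proportional to a class of square $-2$ or to some $\delta_{x,y}$. By Lemma \ref{lemma: nonroots}, this class is a root.
\end{proof}

\appendix
\section{Curves on K3 surfaces}\label{sec: curves}

Let $\Sigma$ be a projective K3 surface. If the general member of a linear system $|M|$ is irreducible, then for every $r$ the incidence variety
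\[
I_r=\{(\Gamma,p_1,\dots,p_r)\in|M|\times\Sigma^r : p_1,\dots,p_r\in\Gamma\}
\]
is irreducible, being flat over $|M|$ with irreducible general fibre.

The tools below are classical. The first lemma describes the usual determinantal divisors. The second combines the comparison of $\sigman$ with a family of Jacobians, which underlies the Beauville--Mukai system (see \cite{beauville_counting}), with a standard argument on Lefschetz pencils.

\begin{lemma}\label{lemma: determinant}
Suppose that $r=h^0(M)\in\{n-1,n\}$ and that the general member of $|M|$ is smooth and irreducible. Then $\sigman$ contains a prime divisor proportional to $M-\delta$ if $r=n$, and to $mM-(m-1)\delta$ if $r=n-1$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_r$ be a basis of $H^0(M)$. The zero set of $\Delta=\det(s_i(p_l))$ in $\Sigma^r$ is the image of $I_r$, hence irreducible. If $r\geq2$, then $\Delta$ vanishes to order exactly one along $p_1=p_2$. Indeed, for general $p_2,\dots,p_r$ it cuts out, in the variable $p_1$, a general and hence smooth member of $|M|$.

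On $\Sigma^n$, multiply the sections $\Delta^2$ over all choices of $r$ of the $n$ factors. The product is symmetric, so it defines a divisor with irreducible support on $\Sigma^{(n)}$. Its pullback to $\sigman$ has class $2\binom{n-1}{r-1}M$. The product vanishes to order $2\binom{n-2}{r-2}$ along $p_1=p_2$, so the pullback contains the Hilbert--Chow divisor with multiplicity $\binom{n-2}{r-2}$. The residual divisor has irreducible support and class $2\binom{n-1}{r-1}M-2\binom{n-2}{r-2}\delta$.
\end{proof}

\begin{lemma}\label{lemma: jacobian}
Let $C$ be very ample with $C^2=2m$, and let $0\neq D\in\Pic(\Sigma)$ satisfy $D\cdot C=0$. Then $D+c(C-\delta)$ is not effective on $\sigman$ for any $c\in\IZ$.
\end{lemma}

\begin{proof}
Suppose that this line bundle has a non-zero section. As $\dim|C|=n$, the variety $I_n$ of $|C|$ surjects onto $\Sigma^n$. So the section is non-zero on $\Gamma^{(n)}\subset\sigman$ for a general $\Gamma\in|C|$. The curve $\Gamma$ has genus $n$, and $C|_\Gamma=K_\Gamma$.

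Let $U\subset\Gamma^{(n)}$ be the open set of non-special divisors $Z$. Over $U$ the isomorphisms $H^0(K_\Gamma)\to H^0(C|_Z)$ trivialize $C-\delta$. The Abel--Jacobi map $u\colon\Gamma^{(n)}\to J=\Pic^n(\Gamma)$ identifies $U$ with the complement of a subset of codimension two. Since $D$ has degree zero on $\Gamma$, its restriction to $\Gamma^{(n)}$ is algebraically trivial, hence equal to $u^*Q$ with $Q\in\Pic^0(J)$. Our section gives a non-zero section of $Q$ over $u(U)$, which extends to $J$. Thus $Q$ is trivial. Restricting to a curve $\Gamma+Z_0\subset\Gamma^{(n)}$, we find that $\mathcal O_\Gamma(D)$ is trivial.

Now take a general pencil in $|C|$. It is a Lefschetz pencil, so each singular member has a single node. Every member is irreducible. Otherwise it would consist of two smooth curves $\Gamma_1,\Gamma_2$ meeting transversally at one point $p$, and $C|_{\Gamma_1}=K_{\Gamma_1}(p)$ would have a base point.

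Blow up the base points of the pencil and let $F$ be the class of a fibre. The pullback of $D$ is trivial on the general fibre, so $D+lF$ is effective for $l\gg0$. It has degree zero on the fibres, which are integral, so it is a sum of fibres. Hence $D^2=(D+lF)^2=0$, against the Hodge index theorem.
\end{proof}

\end{document}
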